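\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Per}{\operatorname{Per}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\disc}{\operatorname{disc}}

\begin{document}
\title[What a forbidden word does.]
{What a forbidden word does to the letters and to the growth rate.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle two conjectures related to the words that avoid one given word $w$. The first concerns the letters.
Take the longest border of $w$ in which two given letters occur unequally often. We prove that the letter which is
in excess in this border is the rarer one among the words avoiding $w$. This holds over every alphabet, and at every
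finite length starting with an explicit one. In particular, a binary word leaves the frequency of ones equal to
$1/2$ only if all its borders are balanced, as conjectured by B\'ona, Maga and Richey. We also find all rational
linear relations among the frequencies. The second conjecture concerns the growth rate of binary words without
$n$ consecutive zeros. We prove that its minimal polynomial $x^n-x^{n-1}-\cdots-x-1$ has Galois group $S_n$ for
every $n\ge 2$. This was conjectured by Wolfram and proved by Martin for even and for prime $n$.
\end{abstract}
\maketitle

\section{Introduction.}

The words that avoid one given word $w$ have been studied for a long time. Their number is determined by the ways
in which $w$ overlaps itself \cite{GJ}, \cite{GO}. It grows like $\lambda^n$, where $\lambda$ is a root of a
polynomial that can be read off from these overlaps. Much less is known about what such words look like, and about
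what kind of algebraic number $\lambda$ is. In this paper we consider one open question of each type.

Suppose that the binary word $w$ is forbidden. Which letter becomes more frequent? One expects that forbidding a
word with many ones makes ones rare. However, the number of ones in $w$ does not tell the whole story. The word $1001$
has as many ones as zeros, and forbidding it lowers the frequency of ones to about $0.494$.

B\'ona, Maga and Richey \cite{BMR} explained this by means of \emph{borders}, the words that are both a prefix and a
suffix of $w$. They proved that the frequency is $1/2$ if every border has as many ones as zeros. They also proved
that it is less than $1/2$ if some border has an excess of ones and none has an excess of zeros. Their theorem does not
apply when different borders pull in different directions, as for $10001$ or $100011110001$. They conjectured that such
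borders can never cancel exactly, so that the frequency is $1/2$ \emph{only} when all borders are balanced. They also
asked what the right condition is for larger alphabets.

We prove this conjecture, answer the question, and determine the sign of the deviation in all cases. The rule is
simple. Go through the borders of $w$ from the longest to the shortest, and stop at the first one in which the
two letters occur unequally often. The letter that is in excess there is the rarer one. The reason is that two
overlaps force a periodicity, and a periodic word cannot change its balance quickly. Hence the shorter borders are
too weak to reverse the effect of the longer one.

This rule is not only asymptotic. The two letters are exactly tied up to an explicit length, and from that length on
the same letter is always strictly ahead. The same argument orders, by the frequency of a given letter, all words
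that have the same length and the same periods.

The second question is older. For the binary word $w=0^n$ the number $\lambda$ is the largest root of
$$
\varphi_n(x)=x^n-x^{n-1}-\cdots-x-1,
$$
the characteristic polynomial of the $n$-step Fibonacci numbers. The same number is the growth rate for every binary
word of length $n+1$ that does not overlap itself. Wolfram \cite{Wolfram} conjectured that the Galois group of
$\varphi_n$ is the full symmetric group. Cipu and Luca \cite{CL} showed that it is not contained in the alternating
group. Martin \cite{Martin} proved the conjecture when $n$ is even or prime. We know of no earlier proof for odd
composite $n$, and we give one that works for all $n$.

We start from the classical method for trinomials, in which inertia groups supply transpositions \cite{Osada},
\cite{Martin}. The obstacle for odd $n$ is that the prime $2$ ramifies wildly. We do not determine its inertia group.
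We only compute its contribution to the discriminant, and this contribution turns out to be too small to support a
subfield.

The paper is organized as follows. Section \ref{sec:def} fixes the notation and derives the generating functions.
Section \ref{sec:letters} contains the results on the letters, and Section \ref{sec:arith} the arithmetic results.
Two extensions are given in Section \ref{sec:more}, and Section \ref{sec:end} lists what remains open.

\section{Definitions and Some Technical Results.}\label{sec:def}

Let $\mathcal A$ be an alphabet of $q\ge 2$ letters. The length of a word $x$ is denoted by $|x|$, and the number of
occurrences of a letter $a$ in $x$ by $|x|_a$. We fix a word $w=w_1\ldots w_k$ with $k\ge2$. A word \emph{avoids} $w$ if
it does not contain $w$ as a block of consecutive letters.

When $q=2$ we assume throughout that $w$ is not $01$ or $10$. These two words are trivial. The words avoiding $10$, for
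instance, are $0^i1^j$, and the two letters are equally frequent at every length.

\subsection{Periods and borders.}

\begin{definition}
An integer $s$ with $0\le s<k$ is a \emph{period} of $w$ if $w_i=w_{i+s}$ for $1\le i\le k-s$. The set of periods is
denoted by $\Per(w)$. For $s\in\Per(w)$ the word $w^{(s)}=w_1\ldots w_{k-s}$ is a \emph{border} of $w$. The word $w$ is
\emph{unbordered} if $\Per(w)=\{0\}$.
\end{definition}

Thus $w=w^{(0)}$ counts as a border of itself, and smaller periods correspond to longer borders. Note that $1$ is a period
only if $w$ is constant. Put
$$
C(t)=\sum_{s\in\Per(w)}t^s,\qquad g_a(t)=\sum_{s\in\Per(w)}|w^{(s)}|_a\,t^s,\qquad Q(t)=t^k+(1-qt)C(t).
$$
We will also need the reversed polynomials
$$
f(z)=z^{k-1}C(1/z),\qquad P(z)=z^kQ(1/z)=(z-q)f(z)+1 .
$$
The polynomial $P$ is monic of degree $k$. For $q=2$ a direct computation gives
\begin{equation}\label{eq:extreme}
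P=\varphi_k\ \text{ if $w$ is constant},\qquad P=(z-1)\varphi_{k-1}\ \text{ if $w$ is unbordered}.
\end{equation}

\subsection{Generating functions.}

Let $u_n$ be the number of words of length $n$ that avoid $w$, and let $S_n(a)$ be the total number of letters $a$ in these
words. Call a word \emph{terminal} if $w$ occurs in it exactly once, namely as a suffix. Let $h_n$ be the number of
terminal words of length $n+k$, with $h_n=0$ for $n<0$. The following computation is classical \cite{GJ}, \cite{GO}; see
also \cite{BMR}.

\begin{lemma}\label{l:gf}
One has
$$
\sum_n u_nt^n=\frac{C(t)}{Q(t)},\qquad H(t):=\sum_n h_nt^n=\frac1{Q(t)},
$$
and
\begin{equation}\label{eq:S}
\sum_n S_n(a)t^n=N_a(t)H(t)^2,\qquad\text{where}\quad N_a(t)=tC(t)^2-t^kg_a(t).
\end{equation}
\end{lemma}

\begin{proof}
Give each letter $a$ a weight $y_a$. Let $y(x)$ be the product of the weights of the letters of $x$, and let
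$Y=\sum_ay_a$. Let $U$ and $\Phi$ be the sums of $y(x)t^{|x|}$ over the avoiding and the terminal words, respectively.
Appending one letter to an avoiding word produces a nonempty avoiding word or a terminal word. Therefore
\begin{equation}\label{eq:one}
1+tYU=U+\Phi .
\end{equation}
Now append $w$ to an avoiding word and cut the result at the end of the first occurrence of $w$. We obtain a terminal
word followed by the last $s$ letters of $w$, where $s\in\Per(w)$. Every such pair arises exactly once. Hence
$$
U=\Phi B,\qquad\text{where}\quad B=\sum_{s\in\Per(w)}\frac{t^{s-k}}{y(w^{(s)})},
$$
and so $U=(1-tY+B^{-1})^{-1}$. When all weights equal $1$ we have $B=t^{-k}C$, which gives the first two formulas.
At the same point $\partial B/\partial y_a=-t^{-k}g_a$. Thus
$$
\frac{\partial U}{\partial y_a}=U^2\left(t-\frac{t^kg_a}{C^2}\right)=\frac{tC^2-t^kg_a}{Q^2}. \qedhere
$$
\end{proof}

\subsection{Growth rate and frequencies.}

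\begin{lemma}\label{l:dom}
The polynomial $P$ has a simple real root $\lambda\in(1,q)$, and all its other roots have smaller modulus. Moreover,
$u_n\sim c\lambda^n$ for some $c>0$.
\end{lemma}

\begin{proof}
Since $Q\equiv t^k \pmod C$ and $C(0)=1$, the polynomials $C$ and $Q$ are coprime. So the poles of $C/Q$ are the
reciprocals of the roots of $P$, with the same multiplicities.

Assume first that $q\ge3$ or that $w$ is not unbordered. Consider the graph with vertices $0,\dots,k-1$ which records, as
an avoiding word is read, the length of its longest suffix that is a prefix of $w$. The number $u_n$ counts the paths of
length $n$ starting at $0$. Every vertex can be reached from $0$, and there is a loop at $0$.

One can also return to $0$ from every vertex. If some letter $a$ differs from both $w_1$ and $w_k$, it suffices to read
$a^k$. Otherwise $q=2$ and we may assume that $w_1=1$, $w_k=0$. Then we read $1^k0^k$. This creates no occurrence of $w$,
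because the words $1^i0^j$ with $i,j\ge1$ are unbordered.

Hence the adjacency matrix is primitive. By the Perron--Frobenius theorem, $u_n=c\lambda^n+O(\mu^n)$ with $c>0$ and
$\mu<\lambda$. Therefore $\lambda$ is a simple root of $P$ which dominates the others. We have $P(q-1)=1-f(q-1)<0$ and
$P(z)>0$ for $z\ge q$, so $q-1<\lambda<q$.

If $q=2$ and $w$ is unbordered, then $k\ge3$. The statement follows from \eqref{eq:extreme} and the case of the constant
word of length $k-1$.
\end{proof}

\begin{definition}
The \emph{frequency} of the letter $a$ is $\displaystyle\rho_a=\lim_{n\to\infty}\frac{S_n(a)}{nu_n}$.
\end{definition}

\begin{lemma}\label{l:rho}
The frequencies exist, and
\begin{equation}\label{eq:rho}
\rho_a=\frac{N_a(1/\lambda)}{W},\qquad\text{where}\quad W=\sum_{b\in\mathcal A}N_b(1/\lambda)>0 .
\end{equation}
The number $W$ depends only on $q$, $k$ and $\Per(w)$.
\end{lemma}

\begin{proof}
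By \eqref{eq:S} and Lemma \ref{l:dom}, $S_n(a)=\big(c'N_a(1/\lambda)+o(1)\big)n\lambda^n$, where
$c'=\lambda^2/Q'(1/\lambda)^2>0$. Summing over $a$ gives $nu_n\sim cn\lambda^n$. So $c'W=c>0$, and \eqref{eq:rho} follows.
The last claim holds because $\sum_ag_a(t)=\sum_{s\in\Per(w)}(k-s)t^s$.
\end{proof}

\section{Which letter is more frequent.}\label{sec:letters}

In this section we prove the following statement.

\textbf{Theorem (Longest Unbalanced Border).}
\emph{Let $a$ and $b$ be two letters. If every border of $w$ contains equally many of them, then $S_n(a)=S_n(b)$ for all
$n$. Otherwise let $w^{(m)}$ be the longest border that does not, and suppose that $|w^{(m)}|_a>|w^{(m)}|_b$. Then
$$
S_n(a)=S_n(b)\ \text{ for } n<k+m,\qquad S_n(a)<S_n(b)\ \text{ for } n\ge k+m,
$$
and $\rho_a<\rho_b$.}

The proof compares two quantities. Section \ref{s:growth} bounds from below the growth of the numbers $h_n$. Section
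\ref{s:borders} bounds from above the weight of the borders that pull in the wrong direction. Both bounds are expressed
through the same polynomial $1-t-t^3$.

\subsection{Preliminary results.}\label{s:growth}

\begin{lemma}\label{l:h}
One has $h_n\ge h_{n-1}$ and $h_n\ge1$ for all $n\ge0$. If $k\ge3$ and $w$ is not unbordered, then
$$
h_n\ge h_{n-1}+h_{n-3}\qquad\text{for all } n.
$$
\end{lemma}

\begin{proof}
A terminal word stays terminal if we put a letter other than $w_1$ in front of it. So $h_n\ge(q-1)h_{n-1}$, and $h_0=1$.
This proves the first claim, and also the second one for $q\ge3$.

Let $q=2$ and assume that $w_1=1$. The terminal words of length $n+k$ that begin with $0$ number at least $h_{n-1}$.
It remains to show that every terminal word $x$ has a terminal extension $vx$, where $v$ has length $3$ and begins with $1$.

If $w$ does not begin with $100$, we take $v=100$. Suppose that $w$ begins with $100$. The word $110x$ fails to be
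terminal only if $x$ begins with $w_3\ldots w_k$. The word $101x$ fails only if $x$ begins with $w_2\ldots w_k$. If both
fail, then $w_2=w_3=\dots=w_k$. So $w=10^{k-1}$, which is unbordered, contrary to the assumption.
\end{proof}

\subsection{Combinatorics on borders.}\label{s:borders}

It is convenient to replace the word by a sequence of signs.

\begin{definition}
A sequence $\varepsilon_1,\dots,\varepsilon_k\in\{-1,0,1\}$ is \emph{compatible} with $w$ if
$\varepsilon_i=\varepsilon_{i+s}$ whenever $s\in\Per(w)$ and $1\le i\le k-s$. For such a sequence put
$$
d_s=\varepsilon_1+\dots+\varepsilon_{k-s}\quad(s\in\Per(w)),\qquad d(t)=\sum_{s\in\Per(w)}d_st^s .
$$
\end{definition}

The next lemma says that a change of sign takes time.

\begin{lemma}\label{l:key}
Let $m<s$ be periods of $w$. If $d_m>0$, then
$$
d_s\ge-\left\lfloor\frac{s-m-1}{3}\right\rfloor .
$$
\end{lemma}

\begin{proof}
Let $\ell=s-m$. For $1\le i\le k-s$ we have $\varepsilon_{i+\ell}=\varepsilon_{i+\ell+m}=\varepsilon_i$. Thus the sequence
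$\varepsilon_1,\dots,\varepsilon_{k-m}$ is periodic with period $\ell$, and any $\ell$ consecutive terms of it have the
same sum $e$. Taking the last $\ell$ terms, we see that $e=d_m-d_s$.

We may assume that $d_s=-x$ with $x\ge1$. Then $e\ge x+1$. Let $\nu$ be the number of terms equal to $-1$ among
$\varepsilon_1,\dots,\varepsilon_\ell$. Write $k-s=j\ell+r$ with $0\le r<\ell$. Then
$$
-x=je+\varepsilon_1+\dots+\varepsilon_r\ge-\nu .
$$
Among $\varepsilon_1,\dots,\varepsilon_\ell$ exactly $e+\nu$ terms equal $1$. Therefore $\ell\ge e+2\nu\ge3x+1$.
\end{proof}

\begin{proposition}\label{p:sign}
Let $m$ be the least period with $d_m\ne0$, and suppose that $d_m>0$. Then
\begin{enumerate}
\item the coefficient of $t^n$ in $d(t)H(t)^2$ is zero for $n<m$ and positive for $n\ge m$;
\item $d(t)>0$ for $0<t\le1/\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
If no $d_s$ is negative, both claims are clear, because $h_n\ge1$. Otherwise Lemma \ref{l:key} shows that $w$ has a period
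$s\ge4$. So the second part of Lemma \ref{l:h} applies. It says that the series
$$
G(t)=(1-t-t^3)H(t)
$$
has nonnegative coefficients. Its constant term is $1$. Put
$$
R(t)=1-\sum_{\ell\ge1}\left\lfloor\frac{\ell-1}{3}\right\rfloor t^\ell
=1-\frac{t^4}{(1-t)(1-t^3)}=\frac{1-t-t^3}{(1-t)(1-t^3)} .
$$
By Lemma \ref{l:key},
$$
d(t)=t^m\big(R(t)+E(t)\big),
$$
where $E$ has nonnegative coefficients. Moreover $E\ne0$, since $d$ is a polynomial and $R$ is not. Hence
$$
d(t)H(t)^2=t^m\left(\frac{G(t)H(t)}{(1-t)(1-t^3)}+E(t)H(t)^2\right).
$$
All coefficients of the first term in the parentheses are positive, and those of the second are nonnegative. This proves (1).

For $0<t<1/\lambda$ the series $H(t)$ converges and $G(t)\ge1$, so $1-t-t^3>0$. By continuity $R(t)\ge0$ on
$(0,1/\lambda]$. Since $1/\lambda<1$, the series $E(t)$ converges on this interval and is positive there. This proves (2).
\end{proof}

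\subsection{Main result.}

\begin{theorem}\label{t:main}
Let $a$ and $b$ be two letters.
\begin{enumerate}
\item If $|w^{(s)}|_a=|w^{(s)}|_b$ for all $s\in\Per(w)$, then $S_n(a)=S_n(b)$ for all $n$, and $\rho_a=\rho_b$.
\item Otherwise let $m$ be the least period for which the two numbers differ, and suppose that $|w^{(m)}|_a>|w^{(m)}|_b$.
Then $S_n(a)=S_n(b)$ for $n<k+m$, $S_n(a)<S_n(b)$ for $n\ge k+m$, and $\rho_a<\rho_b$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\varepsilon_i$ be $1$ if $w_i=a$, $-1$ if $w_i=b$, and $0$ otherwise. This sequence is compatible with $w$, and
$d=g_a-g_b$. By \eqref{eq:S} and \eqref{eq:rho},
\begin{equation}\label{eq:diff}
\sum_n\big(S_n(b)-S_n(a)\big)t^n=t^kd(t)H(t)^2,\qquad \rho_b-\rho_a=\frac{d(1/\lambda)}{\lambda^kW}.
\end{equation}
In the first case $d=0$. In the second case we apply Proposition \ref{p:sign}.
\end{proof}

The binary case of the next statement is the conjecture of \cite{BMR}, where the ``if'' part was proved. The general case
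answers the question about larger alphabets asked there.

\begin{corollary}\label{c:bmr}
All letters have frequency $1/q$ if and only if every border of $w$ contains all letters equally often.
\end{corollary}

Consider, for example, $w=100011110001$. Its borders are $w$, $10001$ and $1$. The first is balanced, the second has an
excess of zeros, and the third has an excess of ones. Here $k=12$ and $m=7$. So the two letters are tied up to length $18$,
ones are strictly ahead at every length $n\ge19$, and $\rho_1>1/2$. The last two borders show that equality can hold in
Lemma \ref{l:key} with $d_s<0$.

\subsection{Words with the same periods.}

We now compare two forbidden words, and indicate the word by a superscript. Words with the same length and the same periods
have the same numbers $u_n$. The next theorem orders them by the frequency of a given letter. In \cite{BMR} such a
comparison was obtained for binary words whose proper borders coincide as words.

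\begin{theorem}\label{t:order}
Let $v$ and $w$ be words of length $k$ with $\Per(v)=\Per(w)$, and let $a$ be a letter. If $|v^{(s)}|_a=|w^{(s)}|_a$ for all
periods $s$, then $S^v_n(a)=S^w_n(a)$ for all $n$. Otherwise let $m$ be the least period for which these numbers differ, and
suppose that $|v^{(m)}|_a>|w^{(m)}|_a$. Then
$$
S^v_n(a)=S^w_n(a)\ \text{ for } n<k+m,\qquad S^v_n(a)<S^w_n(a)\ \text{ for } n\ge k+m,
$$
and $\rho^v_a<\rho^w_a$.
\end{theorem}

\begin{proof}
The two words have the same $C$, $H$, $\lambda$ and $W$. Let $\varepsilon_i=|v_i|_a-|w_i|_a$. This sequence is compatible
with $w$, and $d=g^v_a-g^w_a$. By \eqref{eq:S} and \eqref{eq:rho},
$$
\sum_n\big(S^w_n(a)-S^v_n(a)\big)t^n=t^kd(t)H(t)^2,\qquad \rho^w_a-\rho^v_a=\frac{d(1/\lambda)}{\lambda^kW}.
$$
It remains to apply Proposition \ref{p:sign}.
\end{proof}

\section{Arithmetic of the growth rate.}\label{sec:arith}

In this section we prove two theorems. The first shows that the frequencies satisfy no accidental rational relations.

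\textbf{Theorem (Rational Relations).}
\emph{Let $c_a$, $a\in\mathcal A$, be rational numbers. Then $\sum_ac_a\rho_a=0$ if and only if $\sum_ac_a=0$ and
$\sum_ac_a|x|_a=0$ for every border $x$ of $w$.}

The second is Wolfram's conjecture.

\textbf{Theorem (Galois Group).}
\emph{For every $n\ge2$ the Galois group of $x^n-x^{n-1}-\cdots-x-1$ over $\mathbb Q$ is $S_n$.}

For both we need the minimal polynomial of $\lambda$.

\subsection{Irreducibility.}

The irreducibility of $\varphi_n$ is well known. For a general word we use the classical argument behind Cohn's
irreducibility criterion \cite{BFO}, and we claim no novelty for this step.

\begin{lemma}\label{l:half}
The polynomial $P$ has exactly one root, counted with multiplicity, in the half-plane $\Pi=\{\re z\ge q-\frac12\}$.
\end{lemma}

\begin{proof}
It suffices to show that $f$ has no zeros in $\Pi$ and that $|(z-q)f(z)|>1$ on the boundary line of $\Pi$. Rouch\'e's
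theorem, applied to large half-discs, then gives the result. On that line $|z-q|\ge\frac12$. So it is enough, in particular,
to have $|f|>2$ on $\Pi$.

Let $q\ge3$ and $z\in\Pi$. If $k=2$, then $f(z)$ is $z$ or $z+1$, and $|f(z)|\ge\frac52$. If $k\ge3$, then
$|C(1/z)|\ge1-\sum_{s\ge1}(\frac25)^s=\frac13$, and $|f(z)|\ge\frac{25}{12}$.

Let $q=2$ and let $w$ be constant. Then $f(z)=(z^k-1)/(z-1)$ has no zeros in $\Pi$. On the boundary line $|z-2|=|z-1|$, so
$|(z-2)f(z)|=|z^k-1|\ge\frac54$.

Finally, let $q=2$ and let $w$ be nonconstant. Then $k\ge3$ and $1\notin\Per(w)$. For $z\in\Pi$ write $t=1/z=re^{i\theta}$
and $c=\cos\theta$, so that $r\le\frac23c$. We have
$$
-\re t^2=r^2(1-2c^2)\le\tfrac1{18},\qquad -\re t^3=r^3c\,(3-4c^2)\le\tfrac2{27},
$$
because $c^2(1-2c^2)\le\frac18$ and $c^4(3-4c^2)\le\frac14$. For $k\ge4$ it follows that
$$
\re C(t)\ge1-\tfrac1{18}-\tfrac2{27}-\sum_{s=4}^{k-1}\left(\tfrac23\right)^s=\tfrac5{18}+3\left(\tfrac23\right)^k .
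$$
For $k=3$ we have $\re C(t)\ge\frac{17}{18}>3(\frac23)^3$. In both cases $|f(z)|\ge(\frac32)^{k-1}\re C(t)>2$.
\end{proof}

\begin{proposition}\label{p:irr}
The polynomial $P$ is irreducible over $\mathbb Q$, unless $q=2$ and $w$ is unbordered. In that case the minimal polynomial
of $\lambda$ is $\varphi_{k-1}$.
\end{proposition}

\begin{proof}
Suppose that $P$ is a product of two nonconstant monic integer polynomials. By Lemma \ref{l:half} one of them, say $P_1$,
has no roots in $\Pi$. Each root of $P_1$ is then strictly closer to $q-1$ than to $q$. Since $P(q)=1$, we get
$$
|P_1(q-1)|<|P_1(q)|=1 .
$$
So $P(q-1)=0$, that is, $f(q-1)=1$. This happens only if $q=2$ and $w$ is unbordered. In particular $\varphi_n$ is
irreducible for all $n\ge2$, and the last claim follows from \eqref{eq:extreme}.
\end{proof}

\subsection{Relations among the frequencies.}

\begin{theorem}\label{t:rel}
Let $c_a$, $a\in\mathcal A$, be rational numbers. Then $\sum_ac_a\rho_a=0$ if and only if $\sum_ac_a=0$ and
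$\sum_ac_a|w^{(s)}|_a=0$ for all $s\in\Per(w)$.
\end{theorem}

\begin{proof}
Put
$$
\sigma=\sum_ac_a,\qquad \gamma(z)=\sum_{s\in\Per(w)}\Big(\sum_ac_a|w^{(s)}|_a\Big)z^{k-1-s}.
$$
Multiplying \eqref{eq:rho} by $\lambda^{2k-1}W$, we see that $\sum_ac_a\rho_a=0$ is equivalent to
$\sigma f(\lambda)^2=\gamma(\lambda)$. This proves the ``if'' part.

For the converse let $f_1(z)=(f(z)-f(q))/(z-q)$. This polynomial is monic of degree $k-2$. Since
$(\lambda-q)f(\lambda)=-1$, we have $f(\lambda)^2=f(q)f(\lambda)-f_1(\lambda)$. Thus $\lambda$ is a root of the rational
polynomial
$$
A(z)=\sigma\big(f(q)f(z)-f_1(z)\big)-\gamma(z),
$$
whose degree is at most $k-1$. We must show that $\sigma=0$ and $\gamma=0$.

Suppose that $P$ is irreducible. Then $A=0$, so it is enough to prove that $\sigma=0$. If $w$ is nonconstant, the
coefficient of $z^{k-2}$ in $A$ is $-\sigma$, and we are done. If $w=a^k$, the coefficients of $z^{k-1}$ and $z^{k-2}$ give
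$$
\sigma f(q)=kc_a,\qquad \sigma\big(f(q)-1\big)=(k-1)c_a .
$$
Hence $\sigma=c_a$ and $\sigma(f(q)-k)=0$. As $f(q)>k$, again $\sigma=0$.

In the remaining case $q=2$, $f(z)=z^{k-1}$ and $k\ge3$. Now $A$ is a constant multiple of $\varphi_{k-1}$, so its
coefficients of $z^{k-2}$ and $z^{k-3}$ are equal. These coefficients are $-\sigma$ and $-2\sigma$, whence $\sigma=0$. Then
$\gamma$ is a multiple of $z^{k-1}$ that vanishes at $\lambda$, so $\gamma=0$.
\end{proof}

\begin{corollary}\label{c:irr}
If $|x|_a=|x|/q$ for every border $x$ of $w$, then $\rho_a=1/q$. In all other cases $\rho_a$ is irrational.
\end{corollary}

\begin{proof}
For rational $r$, apply Theorem \ref{t:rel} to the relation $\rho_a-r\sum_b\rho_b=0$.
\end{proof}

\subsection{Galois group.}\label{s:galois}

We have $(x-1)\varphi_n(x)=x^{n+1}-2x^n+1$. It takes no extra work to allow any middle exponent. Let $N\ge3$, let
$1\le j<N$ be coprime to $N$, and put
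$$
F(x)=x^N-2x^j+1,\qquad T(x)=\frac{F(x)}{x-1},\qquad n=N-1 .
$$
The polynomial $T$ is monic of degree $n$, and $T=\varphi_n$ for $j=n$. The first lemma is the usual observation about
trinomials; compare \cite{Osada}, \cite{Martin}.

\begin{lemma}\label{l:odd}
Let $p$ be an odd prime. Then $T$ has at most one multiple root in $\overline{\mathbb F}_p$, and such a root has
multiplicity two.
\end{lemma}

\begin{proof}
It suffices to prove this for $F$. A multiple root $x$ is nonzero and satisfies $x^N-2x^j+1=0$ and $Nx^N-2jx^j=0$. Hence
$$
(N-j)x^N=j,\qquad 2(N-j)x^j=N .
$$
Since $N$ and $j$ are coprime, $p$ does not divide $N-j$. As $x\ne0$, it does not divide $Nj$ either. So $x^N$ and $x^j$ are
determined, and they determine $x$. Finally, applying the operator $x\frac{d}{dx}$ twice to $F$ gives
$N^2x^N-2j^2x^j=Nj\ne0$ at this point. Thus the root is not triple.
\end{proof}

\begin{lemma}\label{l:two}
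The discriminant of $T$ is odd if $N$ is odd. If $N$ is even, the exact power of $2$ dividing it is $2^{n-1}$.
\end{lemma}

\begin{proof}
Modulo $2$ we have $F\equiv x^N-1$. For odd $N$ this polynomial is separable.

Let $N$ be even, so that $j$ is odd. Let $\operatorname{ord}$ be the valuation on $\overline{\mathbb Q}_2$ with
$\operatorname{ord}2=1$. The roots $\alpha$ of $T$ are units, $\disc T=\pm\prod_\alpha T'(\alpha)$, and
\begin{equation}\label{eq:der}
(\alpha-1)\,T'(\alpha)=F'(\alpha)=2\alpha^{j-1}\Big(\frac N2\,\alpha^{N-j}-j\Big).
\end{equation}

Suppose that $4$ divides $N$. Then the last factor in \eqref{eq:der} is a unit. Also
$\prod_\alpha(\alpha-1)=\pm T(1)=\pm(N-2j)$ has valuation $1$. Multiplying \eqref{eq:der} over the $n$ roots, we get
$\operatorname{ord}\disc T=n-1$.

Suppose that $N/2$ is odd. Then $T\equiv(x^{N/2}-1)^2/(x-1)$ modulo $2$, and $x^{N/2}-1$ is separable modulo $2$. So exactly
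one root of $T$ reduces to $1$, and for this root $T'(\alpha)$ is a unit. Let $\alpha$ be one of the other $n-1$ roots.
Its reduction $\bar\alpha$ satisfies $\bar\alpha^N=1$ and $\bar\alpha\ne1$. Since $N-j$ is coprime to $N$, we have
$\bar\alpha^{N-j}\ne1$. Thus both $\alpha-1$ and the last factor in \eqref{eq:der} are units, and
$\operatorname{ord}T'(\alpha)=1$. Again $\operatorname{ord}\disc T=n-1$.
\end{proof}

We use two standard facts about the discriminants $D_K$ of number fields \cite[Chapter III, \S2]{Neukirch}. First, if
$K\subset K'$, then $D_K^{[K':K]}$ divides $D_{K'}$. Second, a field of degree $r$ satisfies Minkowski's bound
$$
|D_K|\ge M_r:=\left(\frac\pi4\right)^r\left(\frac{r^r}{r!}\right)^2 .
$$
Here $M_2=\pi^2/4>2$ and $M_{r+1}/M_r=\frac\pi4(1+\frac1r)^{2r}\ge\pi$. Therefore
\begin{equation}\label{eq:mink}
|D_K|>2^{r-1}\qquad\text{for every number field of degree } r\ge2 .
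\end{equation}

\begin{proposition}\label{p:galois}
If $T$ is irreducible over $\mathbb Q$, then its Galois group is $S_n$.
\end{proposition}

\begin{proof}
Let $L$ be the splitting field of $T$. Its Galois group $\Gamma$ acts faithfully and transitively on the $n$ roots. An element of
the inertia group of a prime of $L$ does not change the reductions of the roots modulo that prime. By Lemma \ref{l:odd}, every
inertia group above an odd prime is therefore trivial or generated by a transposition.

Let $\Gamma_0$ be the subgroup generated by all these inertia groups. It is normal in $\Gamma$, so $\Gamma$ permutes its orbits
transitively. Let $r$ be the number of these orbits.

Fix a root $\alpha$. Let $K$ be the fixed field of the setwise stabilizer of the orbit $\Gamma_0\alpha$. This stabilizer has
index $r$ in $\Gamma$, and it contains both $\Gamma_0$ and the stabilizer of $\alpha$. Hence $K$ has degree $r$, is unramified
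at all odd primes, and is contained in $\mathbb Q(\alpha)$. In particular $|D_K|=2^e$ for some integer $e\ge0$.

Now $D_K^{n/r}$ divides $D_{\mathbb Q(\alpha)}$, which divides $\disc T$. By Lemma \ref{l:two}, $en/r\le n-1$. Thus $e<r$,
and $|D_K|\le2^{r-1}$. By \eqref{eq:mink} this forces $r=1$.

So $\Gamma_0$ is transitive and is generated by transpositions. These transpositions are the edges of a connected graph on
the roots, and hence they generate $S_n$.
\end{proof}

Propositions \ref{p:irr} and \ref{p:galois} together prove Wolfram's conjecture.

\begin{theorem}\label{t:galois}
For every $n\ge2$ the Galois group of $\varphi_n$ over $\mathbb Q$ is $S_n$.
\end{theorem}

\begin{corollary}
Let $w$ be a binary word which is either constant of length $n\ge2$, or unbordered of length $n+1$ with $|w|_0\ne|w|_1$.
Then $\lambda$ and $\rho_1$ both have degree $n$. For $n\ge5$ neither of them can be expressed by radicals.
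\end{corollary}

\begin{proof}
The minimal polynomial of $\lambda$ is $\varphi_n$. Since $S_{n-1}$ is a maximal subgroup of $S_n$, the only proper subfield of
$\mathbb Q(\lambda)$ is $\mathbb Q$. The number $\rho_1$ lies in $\mathbb Q(\lambda)$ by \eqref{eq:rho}, and it is irrational by
Corollary \ref{c:irr}. So it generates $\mathbb Q(\lambda)$. Finally, $S_n$ is not solvable for $n\ge5$.
\end{proof}

\section{Some generalizations.}\label{sec:more}

\subsection{Stopping at the first occurrence.}

A second notion of frequency was introduced in \cite{BMR}. Draw independent uniform letters until $w$ appears for the first
time. Let $\kappa_a$ be the expected proportion of the letter $a$ in the word obtained. The same border decides here, with
the opposite sign.

\begin{theorem}
For any two letters $a$ and $b$, the numbers $\kappa_a-\kappa_b$ and $\rho_b-\rho_a$ have the same sign. In particular,
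$\kappa_a=\kappa_b$ if and only if every border of $w$ contains equally many of these two letters.
\end{theorem}

\begin{proof}
Let $d=g_a-g_b$. By \eqref{eq:one}, $\Phi=1-(1-tY)U$. Apply $\partial/\partial y_a-\partial/\partial y_b$ at the point where
all weights equal $1$, and use \eqref{eq:diff}. This gives
$$
\sum_{x\ \text{terminal}}\big(|x|_a-|x|_b\big)t^{|x|}=(1-qt)\,t^kd(t)H(t)^2 .
$$
The series converges absolutely for $|t|\le1/q<1/\lambda$. A terminal word $x$ is obtained with probability $q^{-|x|}$.
Therefore
$$
\kappa_a-\kappa_b=\int_0^{1/q}(1-qt)\,t^{k-1}d(t)H(t)^2\,dt .
$$
By Proposition \ref{p:sign}, either $d=0$ or $d$ has a constant nonzero sign on $(0,1/\lambda]$. The claim now follows from
\eqref{eq:diff}.
\end{proof}

\subsection{Other trinomials.}

Schinzel \cite{Schinzel} proved that for coprime $N>j\ge1$ with $N\ge3$ the polynomial $(x^N-2x^j+1)/(x-1)$ is irreducible,
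except when $(N,j)$ is $(7,2)$ or $(7,5)$. Combining this with Proposition \ref{p:galois}, we obtain the following extension
of Theorem \ref{t:galois}.

\begin{theorem}
Let $N>j\ge1$ be coprime, with $N\ge3$ and $(N,j)\ne(7,2),(7,5)$. Then
$$
x^{N-1}+\dots+x^j-x^{j-1}-\dots-x-1
$$
has Galois group $S_{N-1}$ over $\mathbb Q$.
\end{theorem}

\section{Conclusions.}\label{sec:end}

The borders of a forbidden word determine both which of two letters prevails and which rational relations the frequencies
satisfy. For the first purpose a single border is enough, and its verdict holds at all lengths.

Two natural questions are not answered here. Theorem \ref{t:order} compares only words with the same periods, and we have no
equally simple rule for words with different periods. Also, we have found the Galois group of the growth rate only for the
binary words with the most and with the fewest overlaps. For other words $P$ has no evident relation to a trinomial, and we do
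not know whether its Galois group is always the full symmetric group.

\end{document}
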